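\documentclass[11pt,onecolumn,journal]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,cite}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}{Definition}

\newcommand{\eps}{\varepsilon}
\newcommand{\F}{\mathbb{F}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Cs}{C_{\mathrm{s}}}
\newcommand{\oC}{\overline{C}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\bS}{\mathbf{S}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bw}{\mathbf{w}}
\DeclareMathOperator{\rank}{rank}
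\DeclareMathOperator{\dft}{def}
\DeclareMathOperator{\cov}{Cov}

\begin{document}

\title{Validity and Failure of Strong Converse Theorems\\ for Wiretap Channels with Memory}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study finite-alphabet wiretap channels driven by stationary noise, at error probability $\eps$ and variational leakage $\delta$ with $\eps+\delta<1$. For memoryless channels the largest rate is known not to depend on $(\eps,\delta)$. We show that this can fail, by the largest possible factor, for noise that is mixing of all orders. Over such channels, the supremum of the ratio of the $(\eps,\delta)$-secrecy capacity to the secrecy capacity is exactly $1/(1-\eps-\delta)$, so the weak converse given by Fano's inequality cannot be improved. In our examples both marginal channels obey the strong converse, and the noise can be made $t$-wise independent for any $t$. In the other direction, we prove the full strong converse for every degraded channel with weakly mixing noise, and for every channel, degraded or not, whose noise is a stationary coding of an i.i.d.\ process. The latter class contains irreducible aperiodic Markov and hidden Markov noise. These results answer a question of Tan and Bloch on wiretap channels with memory.
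\end{abstract}

\section{Introduction}

The noise on a physical link is seldom independent from one symbol to the next. It is therefore natural to ask which laws of secure communication survive when the noise has memory. In the wiretap channel~\cite{Wyner}, a sender with input $X$ must deliver a message to a legitimate receiver observing $Y$ while hiding it from an eavesdropper observing $Z$. For a discrete memoryless channel, Csisz\'ar and K\"orner~\cite{CK} found the secrecy capacity to be
\begin{equation}
\max_{V-X-(Y,Z)} I(V;Y)-I(V;Z). \label{eq:CK}
\end{equation}
This threshold is sharp. Tolerating an error probability $\eps$ and a leakage $\delta$ does not raise it, provided that $\eps+\delta<1$. This statement is the \emph{full strong converse}, and its case $\delta=0$ is the \emph{partial strong converse}.

Tan and Bloch~\cite{TB} proved the partial strong converse for channels that are both degraded and memoryless. They expected memorylessness to be inessential, and they proposed channels with memory, such as those with additive Markov noise, for further study. Degradedness has since been removed for memoryless channels. Here we show that memorylessness can be relaxed to weak mixing for degraded channels. Our main finding is that \emph{the two assumptions cannot be relaxed together}. For non-degraded channels, even noise that is mixing of all orders guarantees nothing beyond the weak converse. The strong converse returns when the noise is Bernoulli in the sense of ergodic theory.

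\subsection{Related Work}

Hayashi, Tyagi and Watanabe~\cite{HTW} obtained the full strong converse for degraded memoryless channels. For non-degraded memoryless channels, the partial strong converse appears in Wei and Ulukus~\cite{WU}, and the full one in Graves and Wong~\cite{GW} and in Tyagi and Watanabe~\cite{TW}. Second-order bounds are given in~\cite{YSP}. Strong converses for private communication over quantum channels were proved recently by Wilde~\cite{Wilde} and by Beigi and Tomamichel~\cite{BT}, and Cheng, Hirche and Tomamichel~\cite{CHT} found the exact exponent. All of these results concern memoryless channels.

For arbitrary channels, Hayashi~\cite{Hayashi} and Bloch and Laneman~\cite{BL} gave information spectrum formulas for the secrecy capacity. A necessary and sufficient condition of the same kind for the partial strong converse is given in~\cite{TB}. That condition involves all input processes, and it is evaluated there only for memoryless channels. Wiretap channels with Markov states have been studied at vanishing error, for instance in~\cite{DML}.

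Without secrecy, it is classical that the capacity of a stationary channel may depend on $\eps$~\cite{Kieffer,VH}. The usual examples have a permanent hidden parameter, such as an ergodic component or the phase of a periodic noise, and mixing excludes both. We are not aware of an earlier example in which mixing noise breaks the strong converse of a wiretap channel.

\subsection{Summary of Our Approach}

The positive results combine known tools. These are the information spectrum bounds of~\cite{VH,TB}, the change of measure of~\cite{TW}, and the concentration of Bernoulli processes in Hamming distance~\cite{MS,Shields}.

For the negative result we build a noise process with two tracks. At every large blocklength, a fixed linear map nearly turns the erasure pattern of one track into that of the other, up to a random cyclic offset. A code that bets on the offset succeeds with constant probability. An entropy inequality shows that codes which must work for all offsets have a much smaller rate.

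Several ingredients of this construction have precedents. Using correlations of an unknown state to align interference is due to Jafar~\cite{Jafar}, and alignment was applied to secrecy in~\cite{KPYS,Khisti}. Our linear map exploits the fact that a space of polynomials is nearly invariant under multiplication by a polynomial of low degree, as in~\cite{Smolensky,CJ}. Random polynomials are a standard source of $t$-wise independence~\cite{Joffe}, and Flaminio~\cite{Flaminio} constructed mixing $t$-wise independent processes of zero entropy.

\subsection{Main Contributions}

The principal contribution is Theorem~\ref{thm:fail}, together with Corollary~\ref{cor:ratio}. They determine, for every $(\eps,\delta)$ with $\eps+\delta<1$, exactly how far the strong converse can fail under mixing noise. The failure occurs at all large blocklengths. It already occurs for the partial strong converse under strong secrecy. Theorem~\ref{thm:sc} complements this by proving the full strong converse for two broad classes of channels with memory, which cover the Markov case raised in~\cite{TB}.

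\subsection{Paper Organization}

Section~\ref{sec:model} sets up the channel model and the classes of noise. Section~\ref{sec:main} states the theorems and describes the counterexample. Section~\ref{sec:concl} lists what remains open, and Section~\ref{sec:proofs} contains the proofs.

\section{System Model and Definitions}\label{sec:model}

\subsection{Basic Notations}

Channel alphabets are finite and logarithms are natural. We write $[a:b]=\{a,\dots,b\}$ and $X^n=(X_1,\dots,X_n)$. The variational distance is $\mathbb{V}(P,Q)=\max_{E}|P(E)-Q(E)|$. The information density of a pair $(V,Y)$ is the random variable
\[
\imath(V;Y)=\log\frac{P_{VY}(V,Y)}{P_V(V)P_Y(Y)} .
\]
The field with $q$ elements is $\F_q$. Adding a scalar to a sequence means adding it to every entry. We will often use the following elementary fact: a fixed nonzero vector lies in a uniformly random subspace of codimension $k$ of $\F_q^n$ with probability at most $q^{-k}$.

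\subsection{System Model}

The \emph{noise} is a stationary finite-valued process $\bS=(S_i)_{i\in\Z}$, independent of the message and the input. A kernel $W(y,z|x,s)$ defines the wiretap channel \emph{driven by} $\bS$:
\begin{equation}
W^n(y^n,z^n|x^n)=\sum_{s^n}P_{S^n}(s^n)\prod_{i=1}^n W(y_i,z_i|x_i,s_i). \label{eq:model}
\end{equation}
Additive noise channels, and state-dependent channels with or without state information at the receivers, have this form. The channel is \emph{degraded} if $W^n(y^n,z^n|x^n)=W_1^n(y^n|x^n)W_2^n(z^n|y^n)$ for every $n$ and suitable kernels $W_1^n,W_2^n$.

A code consists of a message $M$ uniform on $[1:M_n]$, a stochastic encoder $M\mapsto X^n$ and a decoder $Y^n\mapsto\hat M$. Its error probability and leakage are
\[
\eps_n=\Pr(\hat M\ne M),\qquad \delta_n=\mathbb{V}(P_{MZ^n},P_M\times P_{Z^n}).
\]

\begin{definition}
The \emph{$(\eps,\delta)$-secrecy capacity} $C_{\eps,\delta}$ is the supremum of $\liminf_n\frac1n\log M_n$ over sequences of codes with $\limsup_n\eps_n\le\eps$ and $\limsup_n\delta_n\le\delta$. The \emph{optimistic} capacity $\oC_{\eps,\delta}$ is defined in the same way, except that codes are required only along some infinite set of blocklengths. The \emph{secrecy capacity} is $\Cs=C_{0,0}$.
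\end{definition}

Clearly $\Cs\le C_{\eps,\delta}\le\oC_{\eps,\delta}$.

\begin{definition}
The \emph{full strong converse} holds if $\oC_{\eps,\delta}=\Cs$ for all $\eps,\delta\ge0$ with $\eps+\delta<1$. The \emph{partial strong converse} holds if $\oC_{\eps,0}=\Cs$ for all $\eps\in[0,1)$.
\end{definition}

Let $\mathsf{T}$ be the shift. Call a function of $\bS$ \emph{local} if it depends on finitely many coordinates.

\begin{definition}
The process $\bS$ is
\begin{enumerate}
\item \emph{weakly mixing} if $\frac1n\sum_{d=1}^n|\cov(f(\bS),g(\mathsf{T}^d\bS))|\to0$ for all local $f,g$;
\item \emph{mixing of all orders} if, for all $h$ and all local $f_1,\dots,f_h$,
\[
\E\prod_{a=1}^h f_a(\mathsf{T}^{d_a}\bS)\to\prod_{a=1}^h\E f_a(\bS)\quad\text{as }\min_{a\ne a'}|d_a-d_{a'}|\to\infty;
\]
\item \emph{Bernoulli} if it can be written as $S_i=\phi(\mathsf{T}^i\omega)$ with $\omega=(\omega_i)_{i\in\Z}$ i.i.d.\ and $\phi$ measurable.
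\end{enumerate}
\end{definition}

Each property implies the previous one, and weak mixing implies that every power $\mathsf{T}^\ell$, $\ell\ge1$, is ergodic. Each is preserved when an independent i.i.d.\ process is adjoined. Irreducible aperiodic Markov chains, functions of such chains, and all $\beta$-mixing (weak Bernoulli) processes are Bernoulli~\cite{FO,Shields}.

\section{Main Results}\label{sec:main}

\subsection{Secrecy Capacity and the Weak Converse}

We first record the form that \eqref{eq:CK} takes in our model. Let
\[
\Gamma_n=\sup_{V-X^n-(Y^n,Z^n)} I(V;Y^n)-I(V;Z^n),
\]
where $V$ ranges over finite-valued random variables.

\begin{theorem}[Capacity and Weak Converse]\label{thm:cap}
If the noise is weakly mixing, then $\Gamma_n/n$ converges to $\Cs$. Moreover, for $\eps+\delta<1$,
\begin{equation}
\oC_{\eps,\delta}\le\frac{\Cs}{1-\eps-\delta}. \label{eq:weak}
\end{equation}
\end{theorem}

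The proof is in Section~\ref{sec:pf-cap}. The bound \eqref{eq:weak} uses nothing more than Fano's inequality, and the question is when its denominator can be removed.

\subsection{Strong Converse Theorems for Channels with Memory}

\begin{theorem}[Full Strong Converse]\label{thm:sc}
The channel \eqref{eq:model} satisfies the full strong converse in each of the following cases:
\begin{enumerate}
\item[(a)] the noise is Bernoulli;
\item[(b)] the noise is weakly mixing and the channel is degraded.
\end{enumerate}
\end{theorem}

The proof is in Section~\ref{sec:pf-sc}. Taking $Z$ constant in (b) shows that every point-to-point channel driven by weakly mixing noise obeys the strong converse. In particular this applies to both marginals of the channel in the next theorem.

\subsection{Failure of the Strong Converse for Mixing Noise}\label{sec:fail}

\begin{theorem}[Failure under Mixing]\label{thm:fail}
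Let $p$ be an odd prime, $q$ a power of $p$, $j\in[1:p-1]$ and $t\ge1$. There is a channel of the form \eqref{eq:model} whose noise is mixing of all orders, $t$-wise independent and observed by both receivers, such that
\begin{align}
\Cs&\le\frac jp\log q+\log8, \label{eq:up}\\
C_{\eps,\delta}&\ge\log q-\log2\qquad\text{whenever }\eps+\delta\ge1-\frac jp. \label{eq:low}
\end{align}
For $\delta=0$, the codes that attain \eqref{eq:low} satisfy $I(M;Z^n)\to0$.
\end{theorem}

For example, $p=3$, $j=1$ and $q=81$ give $C_{2/3,0}>\Cs$ and $C_{0,2/3}>\Cs$. We prove \eqref{eq:up} by bounding $\Gamma_n$, so it also holds under weak secrecy, $I(M;Z^n)=o(n)$. The partial strong converse therefore fails under strong, variational and weak secrecy alike.

\begin{corollary}[The Weak Converse Is Optimal]\label{cor:ratio}
For all $\eps,\delta\ge0$ with $\eps+\delta<1$,
\[
\sup\frac{C_{\eps,\delta}}{\Cs}=\frac1{1-\eps-\delta},
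\]
where the supremum is over all channels \eqref{eq:model} with $\Cs>0$ whose noise is mixing of all orders.
\end{corollary}

Indeed, the upper bound is \eqref{eq:weak}, and the case $\eps+\delta=0$ is trivial. Otherwise choose $j/p\in[1-\eps-\delta,1)$ arbitrarily close to $1-\eps-\delta$, and let $q\to\infty$ in Theorem~\ref{thm:fail}. These channels have $\Cs>0$ by \eqref{eq:weak} and \eqref{eq:low}.

We now describe the channel. Theorem~\ref{thm:fail} is proved in Section~\ref{sec:pf-fail}.

\subsubsection{The Noise}

For $\ba\in\F_p^n$ and $r\in\F_p$, let $\Pi_r(\ba)$ be the diagonal $n\times n$ matrix with entries $\mathbf{1}\{a_i=r\}$. Thus $\sum_r\Pi_r(\ba)$ is the identity. For an invertible $n\times n$ matrix $U$ over $\F_p$, define the \emph{defect}
\[
\dft_U(\ba,\bb)=\sum_{r\in\F_p}\rank\big(U\,\Pi_r(\ba)-\Pi_r(\bb)\,U\big).
\]
These ranks are the same over $\F_p$ and over $\F_q$.

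\begin{proposition}[A Mixing Process with a Hidden Offset]\label{prop:noise}
Let $p$ be an odd prime and $t\ge1$. There exist a stationary $\F_p^2$-valued process $(A_i,B_i)_{i\in\Z}$, invertible $n\times n$ matrices $U_n$ over $\F_p$, and numbers $\beta_n\to0$ with the following properties.
\begin{enumerate}
\item[(N1)] The process is mixing of all orders, and any $t$ of the pairs $(A_i,B_i)$ are independent and uniform.
\item[(N2)] For all $c,c'\in\F_p$, the process $(A_i+c,B_i+c')_{i\in\Z}$ has the same law as $(A_i,B_i)_{i\in\Z}$.
\item[(N3)] With probability tending to one, there is a $c\in\F_p$ with $\dft_{U_n}(A^n,B^n+c)\le\beta_nn$.
\end{enumerate}
\end{proposition}

The proof is in Section~\ref{sec:pf-noise}. The noise of our channel is $S_i=(A_i,B_i,G_i)$. Here the $G_i$ are i.i.d.\ uniform invertible $p\times p$ matrices over $\F_q$, independent of $(A_i,B_i)_{i\in\Z}$. We write $G_i^{[e]}$ for the matrix formed by the first $e$ rows of $G_i$.

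\subsubsection{The Channel}

Let $\cJ=\{0,\dots,j-1\}\subset\F_p$. An input letter consists of a \emph{mode} in $\{1,2\}$ and two vectors $u_i,v_i\in\F_q^p$. Their entries $u_i(r),v_i(r)$ are indexed by $r\in\F_p$. Both receivers observe $S_i$ and the mode. They also observe the following.
\begin{center}
\renewcommand{\arraystretch}{1.5}
\begin{tabular}{c|c|c|c}
Mode & Both receivers & Legitimate receiver only & Eavesdropper only\\ \hline
1 & $\big(v_i(r):r\in B_i+\cJ\big)$ & $u_i(A_i)$ & $G_i^{[p-j]}u_i$\\
2 & $\big(v_i(r):r\notin B_i+\cJ\big)$ & $G_i^{[j]}u_i$ & $\big(u_i(r):r\ne A_i\big)$
\end{tabular}
\end{center}

To see the idea, suppose for a moment that $A_i=B_i+c$ for all $i$, with $c$ uniform. In mode~1 the sender uses the entries of $u_i$ as $p$ random keys, and lets $v_i(r)$ be a data symbol encrypted with the key $u_i(r)$. The legitimate receiver gets one key and $j$ ciphertexts. His key opens one of them exactly when $c\in\cJ$, which has probability $j/p$. The eavesdropper gets $p$ linear equations in $p$ unknown keys, and typically learns nothing. Mode~2 is the linear dual, in which secrecy rather than reliability depends on $c$.

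The relation $A_i=B_i+c$ is incompatible with mixing. Property (N3) says that a mixing process can nevertheless satisfy it approximately after a change of basis, and this is all that a linear code needs.

\section{Conclusion and Future Work}\label{sec:concl}

For degraded wiretap channels, weak mixing of the noise is enough for the full strong converse. For general wiretap channels the Bernoulli property is enough, whereas mixing of all orders yields exactly the weak converse. We leave three questions open.

First, Kolmogorov processes lie strictly between the last two classes, and our results do not decide that case.

Second, all our alphabets are finite. It would be useful to extend Theorem~\ref{thm:sc} to Gaussian fading channels with a power constraint, and to know whether a mixing fading process can produce the effect of Theorem~\ref{thm:fail}.

Third, our example has memory in the channels to both receivers. We do not know whether the strong converse can fail for mixing noise when the eavesdropper's channel is memoryless.

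\section{Proofs}\label{sec:proofs}

In Sections~\ref{sec:pf-cap} and~\ref{sec:pf-sc} we assume that $(Y_i,Z_i)$ is a function of $(X_i,S_i)$. This loses no generality, because we may adjoin to $S_i$ an i.i.d.\ random table $(x,s)\mapsto(y,z)$ whose entries are drawn from $W$.

\subsection{Proof of Theorem~\ref{thm:cap}}\label{sec:pf-cap}

Fix $\ell\ge1$. Cut $[1:n]$ into $\lfloor n/\ell\rfloor$ blocks of length $\ell$ and one shorter, possibly empty, block. Given a law of $(V,X^n)$, let $P$ be the resulting law of $(V,X^n,S^n,Y^n,Z^n)$. Let $\tilde P$ be the law obtained when the blocks of the noise are made independent, each keeping its marginal. Put
\[
\eta_\ell=\frac1\ell H(S^\ell)-\lim_{n\to\infty}\frac1nH(S^n)+\frac1\ell .
\]
Then $\eta_\ell>0$, and $\eta_\ell\to0$ as $\ell\to\infty$.

\begin{lemma}\label{lem:block}
Let the noise be weakly mixing, and let $R$ be any function of $(V,X^n,Y^n,Z^n)$. As $n\to\infty$,
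\[
P\big(|\log P_R(R)-\log\tilde P_R(R)|>2n\eta_\ell\big)\to0,
\]
uniformly in $R$ and in the law of $(V,X^n)$.
\end{lemma}

\begin{proof}
Apply the Shannon--McMillan theorem to $P_{S^n}$, and the ergodic theorem for $\mathsf{T}^\ell$ to $\log\tilde P_{S^n}$. They give $P_{S^n}(S^n)\le e^{n\eta_\ell}\tilde P_{S^n}(S^n)$ with $P$-probability $1-o(1)$. Hence every event $E$ satisfies $P(E)\le e^{n\eta_\ell}\tilde P(E)+o(1)$, where the last term depends only on the noise and on $\ell$.

The event $\{P_R(R)>e^{2n\eta_\ell}\tilde P_R(R)\}$ has $\tilde P$-probability at most $e^{-2n\eta_\ell}$, so its $P$-probability vanishes. The event $\{P_R(R)<e^{-2n\eta_\ell}\tilde P_R(R)\}$ has $P$-probability at most $e^{-2n\eta_\ell}$.
\end{proof}

For achievability we use the general coding theorem of~\cite{Hayashi,BL}, also stated in \cite[Thm.~1]{TB}. It says the following for any sequence of wiretap channels and any chains $V-X^n-(Y^n,Z^n)$, one for each $n$. If $\Pr(\imath(V;Y^n)<nR_1)\to0$ and $\Pr(\imath(V;Z^n)>nR_2)\to0$, then $\Cs\ge R_1-R_2$.

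Take any pair $(V_0,X^\ell)$. Use independent copies of it on the full blocks and a fixed input on the short block, and let $V$ collect the copies of $V_0$. By Lemma~\ref{lem:block} with $R=(V,Y^n)$ and $R=Y^n$, the density $\imath(V;Y^n)$ is within $4n\eta_\ell$ of the density computed from $\tilde P$, with probability tending to one. The latter density is a sum over the full blocks. Under $P$ its terms form a stationary ergodic sequence with mean $I(V_0;Y^\ell)$. The same holds for $Z^n$. Therefore $\Cs\ge\Gamma_\ell/\ell-8\eta_\ell$, and so $\Cs\ge\limsup_\ell\Gamma_\ell/\ell$.

For the converse, Fano's inequality gives $I(M;Y^n)\ge(1-\eps_n)\log M_n-\log2$. By maximal coupling given $Z^n$, there is a uniform $M'$, independent of $Z^n$, with $\Pr(M'\ne M)=\delta_n$. Hence
\[
I(M;Z^n)=H(M'|Z^n)-H(M|Z^n)\le H(M'|M)\le\delta_n\log M_n+\log2 .
\]
Thus every code satisfies
\begin{equation}
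(1-\eps_n-\delta_n)\log M_n\le\Gamma_n+\log4. \label{eq:fano}
\end{equation}
It follows that $\Cs\le\liminf_n\Gamma_n/n$. So $\Gamma_n/n\to\Cs$, and \eqref{eq:fano} yields \eqref{eq:weak}. \hfill$\square$

\subsection{Proof of Theorem~\ref{thm:sc}}\label{sec:pf-sc}

Consider codes, along an infinite set of blocklengths, with $\limsup_n(\eps_n+\delta_n)<1$. The Verd\'u--Han lemma~\cite{VH} gives
\[
P\big(\imath(M;Y^n)\le\log M_n-\log n\big)\le\eps_n+1/n .
\]
The event $\{\imath(M;Z^n)>\log n\}$ has probability at most $1/n$ under $P_M\times P_{Z^n}$, hence at most $\delta_n+1/n$ under $P$. So there is a constant $c>0$ such that, for large $n$, the event
\begin{equation}
E=\{\imath(M;Y^n)-\imath(M;Z^n)\ge\log M_n-2\log n\} \label{eq:E}
\end{equation}
has probability at least $c$.

\subsubsection{Bernoulli Noise}

Let $\vartheta_n$ be the supremum of $\E|f(S^n)-\E f(S^n)|$ over all $f$ that are $1$-Lipschitz in normalized Hamming distance. We claim that $\vartheta_n\to0$. Given $\eta>0$, choose a function $\phi'$ of $\omega_{-w},\dots,\omega_w$, for some $w$, that differs from $\phi$ with probability at most $\eta$. Put $S_i'=\phi'(\mathsf{T}^i\omega)$. Then $\E|f(S^n)-f(S'^n)|\le\eta$. By the Efron--Stein inequality, the variance of $f(S'^n)$ is at most $(n+2w)(2w+1)^2/n^2$. Hence $\limsup_n\vartheta_n\le2\eta$, which proves the claim.

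Let $\bar P=P(\cdot|E)$, and write $\bar I$ for mutual information under $\bar P$. For a variable $R$ put $D_R=D(\bar P_R\|P_R)$, so that $0\le D_R\le\log(1/c)$. Then
\begin{align}
\bar I(M;Y^n)-\bar I(M;Z^n)
&=\E_{\bar P}[\imath(M;Y^n)-\imath(M;Z^n)]+(D_{MY^n}-D_{Y^n})-(D_{MZ^n}-D_{Z^n})\nonumber\\
&\ge\log M_n-2\log n-\log(1/c), \label{eq:com}
\end{align}
where the densities are those of $P$, and we used $D_{MY^n}\ge D_{Y^n}$.

Under $\bar P$, the law of $S^n$ given $(M,X^n)=(m,x^n)$ is at most $P_{S^n}/P(E|m,x^n)$. By Kantorovich duality, it can be coupled to $P_{S^n}$ with expected normalized Hamming distance at most $\vartheta_n/P(E|m,x^n)$. Average over $\bar P(m,x^n)=P(m,x^n)P(E|m,x^n)/P(E)$. We obtain a sequence $\hat S^n\sim P_{S^n}$, independent of $(M,X^n)$, that differs from $S^n$ in an expected fraction at most $\vartheta_n/c$ of the positions.

Let $\hat Y^n,\hat Z^n$ be the outputs produced by $(X^n,\hat S^n)$. Fano's inequality, applied letter by letter, shows that $H(Y^n|\hat Y^n)$ and $H(\hat Y^n|Y^n)$ are $o(n)$, and likewise for $Z$. The left side of \eqref{eq:com} is therefore at most
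\[
I(M;\hat Y^n)-I(M;\hat Z^n)+o(n)\le\Gamma_n+o(n),
\]
because $\hat Y^n,\hat Z^n$ are outputs of the true channel. Theorem~\ref{thm:cap} now gives $\limsup_n\frac1n\log M_n\le\Cs$.

\subsubsection{Degraded Channels with Weakly Mixing Noise}

Fix $\ell$. For a kernel $Q(y^\ell|z^\ell)$ put
\[
g(x^\ell,s^\ell)=\log\frac{W^\ell(y^\ell|x^\ell,z^\ell)}{Q(y^\ell|z^\ell)},
\]
where $s^\ell$ has positive probability and $(y^\ell,z^\ell)$ are the outputs determined by $(x^\ell,s^\ell)$. Restrict $Q$ to the compact convex set of kernels with $Q\ge\frac12|\mathcal{Y}|^{-\ell}$, where $\mathcal{Y}$ is the alphabet of $Y$.

For any input law, the average of $P_{Y^\ell|Z^\ell}$ and the uniform kernel lies in this set. It gives $\E g\le I(X^\ell;Y^\ell|Z^\ell)+\log2$. By degradedness, $I(X^\ell;Y^\ell|Z^\ell)=I(X^\ell;Y^\ell)-I(X^\ell;Z^\ell)\le\Gamma_\ell$. Since $\E g$ is linear in the input law and is convex and continuous in $Q$, the minimax theorem provides a single $Q$ with
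\begin{equation}
\E\,g(x^\ell,S^\ell)\le\Gamma_\ell+\log2\qquad\text{for all }x^\ell. \label{eq:mean}
\end{equation}

Let $Q_n$ be the product of copies of $Q$ on the full blocks and the uniform kernel on the short block. Write $X_{(b)},S_{(b)}$ for the input and the noise in the $b$th full block. With probability tending to one,
\begin{align*}
\imath(M;Y^n)-\imath(M;Z^n)&=\log\frac{P(Y^n|M,Z^n)}{P(Y^n|Z^n)}\\
&\le\log\frac{P(Y^n|X^n,Z^n)}{Q_n(Y^n|Z^n)}+2\log n\\
&\le\sum_b g(X_{(b)},S_{(b)})+4n\eta_\ell+2\log n+\ell\log|\mathcal{Y}| .
\end{align*}
The equality uses the Markov chain $M-Y^n-Z^n$. The first inequality is Markov's inequality for the ratios $P(Y^n|M,Z^n)/P(Y^n|X^n,Z^n)$ and $Q_n(Y^n|Z^n)/P(Y^n|Z^n)$, each of which has mean at most one. The second is Lemma~\ref{lem:block} with $R=(X^n,Y^n,Z^n)$ and $R=(X^n,Z^n)$.

Given $X^n$, the last sum has $k=\lfloor n/\ell\rfloor$ terms. Its variance is at most
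\[
2k\sum_{d=0}^{k-1}\max_{x,x'}\big|\cov\big(g(x,S_{(1)}),g(x',S_{(1+d)})\big)\big|,
\]
which is $o(k^2)$ by weak mixing. By \eqref{eq:mean} and Chebyshev's inequality, the sum is at most $k(\Gamma_\ell+\log2)+o(n)$ with probability tending to one. The event \eqref{eq:E} has probability at least $c$, so
\[
\limsup_n\frac1n\log M_n\le\frac{\Gamma_\ell+\log2}{\ell}+4\eta_\ell .
\]
Letting $\ell\to\infty$ and using Theorem~\ref{thm:cap} completes the proof. \hfill$\square$

\subsection{Proof of Theorem~\ref{thm:fail}}\label{sec:pf-fail}

We use the channel of Section~\ref{sec:fail}. Its noise has the stated properties by (N1).

\subsubsection{The Upper Bound \eqref{eq:up}}

In the next two lemmas, $\cI$ is a set of positions, $V$ is finite-valued and $u=(u_i)_{i\in\cI}$ takes values in $(\F_q^p)^{\cI}$. The pair $(V,u)$ is arbitrary, except that it is independent of $G=(G_i)_{i\in\cI}$. We write $G^{[e]}u=(G_i^{[e]}u_i)_{i\in\cI}$. The first lemma is an entropic analogue of Rado's formula for the rank of generic vectors drawn from given subspaces.

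\begin{lemma}\label{lem:hash}
Let $e\in[1:p]$. There is a random set $T\subset\cI$, determined by $(V,u)$, such that $R=(T,(u_i)_{i\notin T})$ satisfies
\[
H(G^{[e]}u\,|\,G,V)\ge H(R|V)+e\,\E|T|\log q-|\cI|\log4 .
\]
\end{lemma}

\begin{proof}
By conditioning on the value of $V$, we may assume that $V$ is constant. For a possible value $\bu$ of $u$ and a set $T\subset\cI$, let $\pi_T(\bu)$ be the probability that $u$ agrees with $\bu$ outside $T$. Let $T(\bu)$ maximize $\pi_T(\bu)q^{-e|T|}$.

If $\bu'$ differs from $\bu$ exactly on $T$, then $G^{[e]}\bu'=G^{[e]}\bu$ with probability at most $q^{-e|T|}$. Hence
\[
\E_G\Pr\big(G^{[e]}u=G^{[e]}\bu\,\big|\,G\big)\le\sum_{T\subset\cI}\pi_T(\bu)q^{-e|T|}\le2^{|\cI|}\pi_{T(\bu)}(\bu)\,q^{-e|T(\bu)|}.
\]
With $T=T(u)$, Jensen's inequality gives
\[
H(G^{[e]}u|G)\ge\E[-\log\pi_T(u)]+e\,\E|T|\log q-|\cI|\log2 .
\]
Finally, $2^{-|\cI|}\pi_T(\bu)$ is a probability mass function on the pairs $(T,(\bu_i)_{i\notin T})$. So $H(R)\le\E[-\log\pi_T(u)]+|\cI|\log2$.
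\end{proof}

\begin{lemma}\label{lem:avg}
Fix $\ba\in\F_p^{\cI}$. For $c\in\F_p$ let $y_c=(u_i(a_i+c))_{i\in\cI}$ and $z_c=(y_{c'})_{c'\ne c}$. With $\kappa=\frac jp\log q+\log8$,
\begin{align}
\frac1p\sum_c I(V;y_c)-I(V;G^{[p-j]}u\,|\,G)&\le\kappa|\cI|, \label{eq:m1}\\
I(V;G^{[j]}u\,|\,G)-\frac1p\sum_c I(V;z_c)&\le\kappa|\cI|. \label{eq:m2}
\end{align}
\end{lemma}

\begin{proof}
Note that the $p$ sequences $y_c$ partition the entries of $u$.

For \eqref{eq:m1}, apply Lemma~\ref{lem:hash} with $e=p-j$ and with a constant in place of $V$. Put $\tau=\E|T|\log q$ and $\sigma=H(G^{[p-j]}u|G,V,R)$. Then
\[
\sigma\le(p-j)\tau\qquad\text{and}\qquad\sigma\le H(u|V,R).
\]
Since $H(G^{[p-j]}u|G,V)\le H(R|V)+\sigma$, the lemma gives
\[
I(V;G^{[p-j]}u|G)\ge I(V;R)+(p-j)\tau-\sigma-|\cI|\log4 .
\]
On the other hand, $I(V;y_c)\le I(V;R)+\tau-H(y_c|V,R)$, and $\sum_cH(y_c|V,R)\ge H(u|V,R)\ge\sigma$. The left side of \eqref{eq:m1} is therefore at most
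\[
\tau-\frac\sigma p-(p-j)\tau+\sigma+|\cI|\log4
=\frac jp\tau-\Big(1-\frac1p\Big)\big[(p-j)\tau-\sigma\big]+|\cI|\log4\le\kappa|\cI| .
\]

For \eqref{eq:m2}, apply Lemma~\ref{lem:hash} with $e=j$ and with $V$ itself. Let a prime denote restriction to the positions outside $T$, and now put $\sigma=H((G^{[j]}u)'|G,T)$. Then
\[
\sigma\le j|\cI|\log q\qquad\text{and}\qquad\sigma\le H(u'|T).
\]
Since $H(G^{[j]}u|G)\le|\cI|\log2+\sigma+j\,\E|T|\log q$, the lemma gives
\[
I(V;G^{[j]}u|G)\le\sigma-H(R|V)+|\cI|\log8 .
\]
The pair $(T,z_c')$ is a function of $R$, so
\[
I(V;z_c)\ge I(V;T,z_c')-H(T)\ge H(z_c'|T)-H(R|V).
\]
Each $z_c'$ omits one of the $p$ parts of $u'$. By Han's inequality~\cite{Han78}, $\sum_cH(z_c'|T)\ge(p-1)H(u'|T)\ge(p-1)\sigma$. The left side of \eqref{eq:m2} is thus at most $\sigma/p+|\cI|\log8\le\kappa|\cI|$.
\end{proof}

Now take any $(V,X^n)$. Let $O$ consist of the modes and of the entries of $v$ seen by both receivers. For $b=1,2$, let $\cI_b$ be the set of positions in mode $b$. Let $Y_{[b]}$ and $Z_{[b]}$ be the private observations of the two receivers on $\cI_b$. By the chain rule,
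\begin{align}
I(V;Y^n)-I(V;Z^n)
={}&\big[I(V;Y_{[1]}|S^n,O,Y_{[2]})-I(V;Z_{[1]}|S^n,O,Y_{[2]})\big]\nonumber\\
&+\big[I(V;Y_{[2]}|S^n,O,Z_{[1]})-I(V;Z_{[2]}|S^n,O,Z_{[1]})\big]. \label{eq:hybrid}
\end{align}
The point of this decomposition is that $O$, $Y_{[2]}$ and $Z_{[1]}$ are computed without using $A^n$.

In the first bracket, condition on $B^n$, $O$, $Y_{[2]}$ and $(G_i)_{i\in\cI_2}$. This fixes $\cI_1$. Conditionally, the three objects $A^n$, $(G_i)_{i\in\cI_1}$ and $(V,u)$ are independent, and the matrices are still i.i.d.\ uniform. The conditional law of $A^n$ is $P_{A^n|B^n}$, which by (N2) is invariant under adding a constant. We may therefore average over that constant and apply \eqref{eq:m1} for each value of $A^n$. The first bracket is thus at most $\kappa\,\E|\cI_1|$.

In the second bracket, condition instead on $B^n$, $O$, $Z_{[1]}$ and $(G_i)_{i\in\cI_1}$. The same argument with \eqref{eq:m2} bounds it by $\kappa\,\E|\cI_2|$. Hence \eqref{eq:hybrid} gives $\Gamma_n\le\kappa n$, and \eqref{eq:up} follows from Theorem~\ref{thm:cap}.

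\subsubsection{Preparations for the Codes}

Write $U=U_n$. Call the noise \emph{favorable} if $\dft_U(A^n,B^n+c)\le\beta_nn$ for some $c\in\cJ$. In that case let $c$ be the first such element, and put
\[
N_r=U\,\Pi_r(A^n)-\Pi_r(B^n+c)\,U,\qquad\text{so that}\qquad\sum_r\rank N_r\le\beta_nn .
\]
By (N3), the set of offsets in $\F_p$ with defect at most $\beta_nn$ is nonempty with probability $1-o(1)$. By (N2), its law is invariant under translation. A uniform translate of a nonempty set meets $\cJ$ with probability at least $j/p$. Therefore
\begin{equation}
\Pr(\text{the noise is favorable})\ge j/p-o(1). \label{eq:fav}
\end{equation}

For an array $\zeta=(\zeta_i(r))$ with $i\in[1:n]$ and $r\in\F_p$, write $\zeta_i\in\F_q^p$ and $\zeta(r)\in\F_q^n$ for its two kinds of slices. Let $\Omega_r=\{i:r\in B_i+\cJ\}$. Every position lies in exactly $j$ of the sets $\Omega_r$.

\begin{lemma}\label{lem:count}
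Fix $B^n$ and an invertible $n\times n$ matrix $K$ over $\F_q$. Let $\mathcal{L}_1,\dots,\mathcal{L}_n$ be independent uniformly random subspaces of $\F_q^p$ of codimension $j$. Let $\Lambda$ be the set of arrays $\zeta$ such that $\zeta_i\in\mathcal{L}_i$ for all $i$, and $K\zeta(r)$ is supported in $\Omega_r$ for all $r$. Then $\E|\Lambda|\le2^n$.
\end{lemma}

\begin{proof}
Fix $T\subset[1:n]$ and consider the arrays with $\{i:\zeta_i\ne0\}=T$. The columns of $K$ indexed by $T$ are linearly independent. So there is a set $T'$ of $|T|$ rows for which the $T'\times T$ submatrix is invertible. Thus $\zeta(r)$ is determined by the restriction of $K\zeta(r)$ to $T'$.

It follows that at most $\prod_rq^{|T'\cap\Omega_r|}=q^{j|T|}$ of these arrays satisfy the support conditions. Each of them satisfies the subspace conditions with probability at most $q^{-j|T|}$. Summing over $T$ proves the lemma.
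\end{proof}

Put
\[
k_0=\lceil n\log_q2+\sqrt n\,\rceil,\qquad k_1=\lceil\beta_nn+\sqrt n\,\rceil .
\]
We construct two codes. Each uses subspaces $\cC_0\subset\cC_1\subset\F_q^n$ with $\dim\cC_1-\dim\cC_0=n-k_0-k_1$, which is positive for large $n$. The message is a coset of $\cC_0$ in $\cC_1$, and the encoder first draws $\bw$ uniformly from that coset. The rate tends to $\log q-\log2$. For the analysis, the pair $(\cC_0,\cC_1)$ is drawn uniformly among nested pairs of the prescribed dimensions, independently of the noise.

\subsubsection{A Code with Vanishing Leakage}

Let $\cC_0$ have dimension $k_0$ and let $\cC_1$ have codimension $k_1$. Use mode~1 throughout. Draw the array $u$ uniformly and independently of $\bw$, and set
\[
v(r)=Uu(r)+\bw,\qquad r\in\F_p .
\]

\emph{Reliability.} Suppose that the noise is favorable. The legitimate receiver knows $\sum_r\Pi_r(A^n)u(r)$ and $\sum_r\Pi_r(B^n+c)v(r)$. He computes
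\[
\sum_r\Pi_r(B^n+c)v(r)-U\sum_r\Pi_r(A^n)u(r)=\bw-\sum_rN_ru(r).
\]
He thus knows $\bw$ modulo the sum $\cE$ of the column spaces of the $N_r$, and $\dim\cE\le\beta_nn$. He recovers $\bw$ if $\cE\cap\cC_1=\{0\}$. The exceptional event that the noise is favorable and $\cE\cap\cC_1\ne\{0\}$ has probability at most $q^{\beta_nn-k_1}\le q^{-\sqrt n}$.

\emph{Secrecy.} Given the noise, the eavesdropper observes $L_1u+L_2\bw$ for linear maps $L_1,L_2$. Given also the message, this observation is uniform on a coset of $\operatorname{im}L_1+L_2\cC_0$. It is therefore independent of the message unless some linear functional of the observation vanishes on $\operatorname{im}L_1+L_2\cC_0$ but not on $L_2\cC_1$.

Every linear functional of the observation has the form
\[
\sum_r\lambda(r)^{\top}v(r)-\sum_i\zeta_i^{\top}u_i ,
\]
with $\lambda(r)$ supported in $\Omega_r$ and $\zeta_i$ in the row space of $G_i^{[p-j]}$. It does not involve $u$ exactly when $\zeta(r)=U^{\top}\lambda(r)$ for all $r$. In that case it equals $\bar\lambda^{\top}\bw$, where $\bar\lambda=\sum_r\lambda(r)$.

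By Lemma~\ref{lem:count} with $K=(U^{\top})^{-1}$, the expected number of such pairs $(\lambda,\zeta)$ is at most $2^n$. A nonzero $\bar\lambda$ lies in $\cC_0^\perp$ with probability at most $q^{-k_0}$. So the exceptional event that the observation depends on the message has probability at most $2^nq^{-k_0}\le q^{-\sqrt n}$.

Fix a pair $(\cC_0,\cC_1)$ for which the two exceptional events have total probability at most $2q^{-\sqrt n}$. The noise is independent of $M$ and is part of $Z^n$. Together with \eqref{eq:fav}, this gives
\begin{equation}
\eps_n\le1-\frac jp+o(1),\qquad\delta_n\le2q^{-\sqrt n},\qquad I(M;Z^n)\le2q^{-\sqrt n}\,n\log q. \label{eq:code1}
\end{equation}

\subsubsection{A Code with Vanishing Error}

Now let $\cC_0$ have dimension $k_1$ and let $\cC_1$ have codimension $k_0$. Use mode~2 throughout. Draw $u$ uniformly subject to $\sum_ru(r)=\bw$, and set $v(r)=Uu(r)$.

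\emph{Reliability.} Given the noise, the legitimate receiver observes a linear function of $u$. Its kernel is the set $\Lambda$ of Lemma~\ref{lem:count} with $K=U$ and $\mathcal{L}_i=\ker G_i^{[j]}$. He recovers $\bw$ unless $\sum_r\zeta(r)\in\cC_1\setminus\{0\}$ for some $\zeta\in\Lambda$. This exceptional event has probability at most $2^nq^{-k_0}\le q^{-\sqrt n}$.

\emph{Secrecy.} Suppose that the noise is favorable. Let $\cK=\bigcap_r\ker N_r$, which has codimension at most $\beta_nn$. For $\be\in\cK$, consider adding $\Pi_r(A^n)\be$ to $u(r)$ for every $r$. This adds $\be$ to $\bw$, and it adds $\Pi_r(B^n+c)U\be$ to $v(r)$. Only the entries $u_i(A_i)$ and $v_i(B_i+c)$ change, and the eavesdropper sees none of them.

Hence the law of her observation given $\bw$ depends only on $\bw$ modulo $\cK$. If $\cK+\cC_0=\F_q^n$, this residue is uniform for every message, and she learns nothing. The exceptional event that the noise is favorable and $\cK^\perp\cap\cC_0^\perp\ne\{0\}$ has probability at most $q^{\beta_nn-k_1}\le q^{-\sqrt n}$.

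Fixing a good pair $(\cC_0,\cC_1)$ as before, we obtain
\begin{equation}
\eps_n\le2q^{-\sqrt n},\qquad\delta_n\le1-\frac jp+o(1). \label{eq:code2}
\end{equation}

\subsubsection{The Lower Bound \eqref{eq:low}}

The two codes have the same number of messages. Let the encoder use the first with probability $\eps/(\eps+\delta)$ and the second otherwise, independently of $M$. Both receivers see the mode. So the error probability and the leakage are the corresponding averages of those in \eqref{eq:code1} and \eqref{eq:code2}. Since $1-j/p\le\eps+\delta$, they are at most $\eps+o(1)$ and $\delta+o(1)$ respectively. This proves \eqref{eq:low}. When $\delta=0$ only the first code is used, and then $I(M;Z^n)\to0$. \hfill$\square$

\subsection{Proof of Proposition~\ref{prop:noise}}\label{sec:pf-noise}

The process is a limit of finite-window codings of i.i.d.\ sequences. To pass from one level to the next, we replace the i.i.d.\ input by values of random low-degree polynomials. We also add a slowly varying offset that is usually zero.

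\subsubsection{The Levels}

Level $k$ consists of the following data:
\begin{itemize}
\item a finite-dimensional $\F_p$-vector space $\cD_k$ with a linear involution $\iota_k$, which acts on sequences entrywise;
\item a shift-commuting map $F_k:\cD_k^{\Z}\to\F_p^{\Z}$ whose $i$th output depends only on the inputs at $[i-w_k+1:i]$, for some integer $w_k$;
\item an integer $L_k$.
\end{itemize}
Put $\Sigma_k(\xi)=(F_k(\xi),F_k(\iota_k\xi))$, viewed as an $\F_p^2$-valued sequence. Let $\mu_k$ be its law when $\xi$ is i.i.d.\ uniform on $\cD_k$. This law is stationary and finitely dependent.

At level $0$, take $\cD_0=\F_p^2$, let $\iota_0$ swap the two coordinates, and let $F_0$ read the first coordinate. Set $w_0=1$ and $L_0=t$. Then $\mu_0$ is i.i.d.\ uniform.

Now let $k\ge1$ and suppose that level $k-1$ is given. Put
\[
s=L_{k-1}w_{k-1},\qquad\Delta=2s(p-1)\,w_{k-1}\dim\cD_{k-1}.
\]
Choose a positive integer $b$ with $\exp(-p^b/3)\le2^{-k-1}$, and let $\eta=2^{-k-2}p^{-b}/(k+1)$.

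For an integer $m>b$, let $\cR(d)$ be the space of functions $\F_p^m\to\F_p$ given by polynomials of total degree at most $d$. Counting reduced monomials shows that $p^{-m}\dim\cR(d)$ is the distribution function, at $d$, of a sum of $m$ independent uniform variables on $[0:p-1]$. By the central limit theorem, its largest jump tends to zero as $m\to\infty$.

Let $d$ be the least integer with $\dim\cR(d)\ge\eta p^m$, and put $n_k=\dim\cR(d)$. The numbers $s$, $\Delta$ and $\eta$ do not depend on $m$. We can therefore fix $m$ so large that
\begin{equation}
s<n_k\le2\eta p^m,\qquad\dim\cR(d+\Delta)-\dim\cR(d)\le n_k/k. \label{eq:dims}
\end{equation}
Set $L_k=(k+1)n_k$. Then $L_k>L_{k-1}$ and $L_k\ge n_k+w_{k-1}$.

Identify $\F_p^m$ with the field $\F_{p^m}$. Let $\alpha$ be a primitive element and $N=(p^m-1)/2$, so that $\alpha^N=-1$. Let $\cP$ be the space of maps $g:\F_{p^m}\to\cD_{k-1}$ whose coordinates lie in $\cR(2s)$ and which satisfy
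\begin{equation}
g(-x)=\iota_{k-1}\,g(x). \label{eq:sym}
\end{equation}
With $e_k=\lceil\log_p(k+1)\rceil$, define
\[
\cD_k=\F_p^{m-b}\times\F_p^{e_k}\times\cP\times\F_p^2 .
\]
Write the entries of $\xi\in\cD_k^{\Z}$ as $\xi_i=(\xi_i',\xi_i'',g_i,\theta_i)$. The involution $\iota_k$ fixes $\xi_i'$ and $\xi_i''$, sends $g_i$ to $\iota_{k-1}\circ g_i$, and swaps the two coordinates of $\theta_i$.

Call position $i$ a \emph{marker} if $\xi_i'=0$. Let $\rho(i)$ be the last marker in $[i-N+1:i]$, and let $\rho(i)=i$ if there is none. The level sets of $\rho$ are the \emph{cells} of level $k$. Define
\[
\Phi_k(\xi)_i=g_{\rho(i)}\big(\alpha^{i-\rho(i)}\big)\in\cD_{k-1},\qquad
\Theta_k(\xi)_i=\theta_{\rho(i)}\,\mathbf{1}\{\xi''_{\rho(i)}=0\}\in\F_p^2 .
\]
Let $F_k$ be $F_{k-1}\circ\Phi_k$ plus the first coordinate of $\Theta_k$, and let $w_k=w_{k-1}+N$. We have $\Phi_k\circ\iota_k=\iota_{k-1}\circ\Phi_k$, and applying $\iota_k$ to $\xi$ swaps the coordinates of $\Theta_k(\xi)$. Hence
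\begin{equation}
\Sigma_k=\Sigma_{k-1}\circ\Phi_k+\Theta_k. \label{eq:rec}
\end{equation}

From now on $\xi$ is i.i.d.\ uniform. Let $\nu_k$ be the law of $\Theta_k(\xi)$. Given the markers, $\Theta_k(\xi)$ is constant on each cell, with independent values on different cells. Each value is drawn uniformly from $\F_p^2$ with probability $\gamma_k=p^{-e_k}$, and is set to zero otherwise. Note that
\[
\gamma_k\to0\qquad\text{and}\qquad\sum_k\gamma_k=\infty .
\]
The interval $[1:L_k]$ lies in one cell if there is no marker in $[2:L_k]$ and there is a marker in $[L_k-N+1:L_k]$. Markers have density $p^{b-m}$, and $N\ge p^m/3$. So by \eqref{eq:dims},
\begin{equation}
\Pr(\text{a given interval of length }L_k\text{ is not within one cell})\le L_kp^{b-m}+e^{-p^b/3}\le2^{-k}. \label{eq:cell}
\end{equation}

\subsubsection{Limited Independence}

\begin{lemma}\label{lem:indep}
Let $k\ge1$, and let $\cI\subset\Z$ have at most $L_{k-1}$ elements. The restriction of $\Sigma_{k-1}(\Phi_k(\xi))$ to $\cI$ is independent of $\Theta_k(\xi)$, and its law is the marginal of $\mu_{k-1}$ on $\cI$.
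\end{lemma}

\begin{proof}
The restriction depends on at most $s$ entries of $\Phi_k(\xi)$. Condition on everything except the $g_i$, which fixes the cells and $\Theta_k(\xi)$. It suffices to show that any $s$ entries of $\Phi_k(\xi)$ are then i.i.d.\ uniform.

Different cells use independent maps $g_i$, so consider a single cell. Its evaluation points $x_1,\dots,x_h$, with $h\le s$, are powers of $\alpha$ with distinct exponents in $[0:N-1]$. Hence the $2h$ points $\pm x_1,\dots,\pm x_h$ are distinct.

Let $v_1,\dots,v_h\in\cD_{k-1}$ be given. By interpolation with products of affine functions, there is a map $f$ of degree less than $2s$ with $f(x_a)=v_a$ and $f(-x_a)=0$ for all $a$. Then $g(x)=f(x)+\iota_{k-1}f(-x)$ belongs to $\cP$ and has $g(x_a)=v_a$. The linear evaluation map $\cP\to\cD_{k-1}^h$ is therefore onto, so it sends the uniform law to the uniform law.
\end{proof}

By \eqref{eq:rec}, Lemma~\ref{lem:indep} and induction, for all $K>k\ge0$,
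\begin{equation}
\mu_K\ \text{and}\ \mu_k*\nu_{k+1}*\dots*\nu_K\ \text{have the same marginal on any }L_k\text{ positions}. \label{eq:conv}
\end{equation}

\subsubsection{The Limit Process, and Properties (N1) and (N2)}

Let $\chi=(\chi_i)_{i\in\Z}$ be a finitely supported sequence in $\F_p^2$. For a law $\mu$ on $(\F_p^2)^{\Z}$, let $\hat\mu(\chi)$ be the Fourier coefficient of $\mu$ at the character $(\sigma_i)\mapsto\exp\big(\frac{2\pi\sqrt{-1}}p\sum_i\chi_i\cdot\sigma_i\big)$. Let $J_l(\chi)$ be the number of cells of level $l$ on which $\chi$ has a nonzero sum. The description of $\nu_l$ gives
\[
\hat\nu_l(\chi)=\E\big[(1-\gamma_l)^{J_l(\chi)}\big]\in[0,1].
\]
By \eqref{eq:conv}, each sequence $\hat\mu_K(\chi)$ converges as $K\to\infty$. So the finite marginals of $\mu_K$ converge to those of a stationary law $\mu$, and
\begin{equation}
\hat\mu(\chi)=\hat\mu_k(\chi)\prod_{l>k}\hat\nu_l(\chi)\qquad\text{if }|\operatorname{supp}\chi|\le L_k. \label{eq:fourier}
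\end{equation}
We let $(A_i,B_i)_{i\in\Z}$ have law $\mu$.

Taking $k=0$ in \eqref{eq:fourier} shows that $\hat\mu(\chi)=0$ whenever $1\le|\operatorname{supp}\chi|\le t$. This is the independence and uniformity claimed in (N1).

Call $\chi$ \emph{balanced} if $\sum_i\chi_i=0$. If $\chi$ is not balanced, then $J_l(\chi)\ge1$ and so $\hat\nu_l(\chi)\le1-\gamma_l$. Since $\sum_l\gamma_l=\infty$, it follows that $\hat\mu(\chi)=0$. Adding a constant to the process multiplies each Fourier coefficient by a phase, and this phase is $1$ for balanced $\chi$. This proves (N2).

Characters span the local functions, so it is enough to check mixing on them. Fix $\chi^1,\dots,\chi^h$. Let $\chi$ be a sum of translates of these sequences whose mutual distances tend to infinity. We must show that $\hat\mu(\chi)\to\prod_a\hat\mu(\chi^a)$.

Take $k$ so large that the supports have total size at most $L_k$, and each lies in an interval of length $L_k$. As $\mu_k$ is finitely dependent, $\hat\mu_k(\chi)=\prod_a\hat\mu_k(\chi^a)$ once the distances are large. There are two cases.
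\begin{itemize}
\item Suppose that some $\chi^a$ is not balanced. Then $\prod_a\hat\mu(\chi^a)=0$. By \eqref{eq:fourier}, $|\hat\mu(\chi)|\le|\hat\mu_k(\chi^a)|$, and the right side tends to $|\hat\mu(\chi^a)|=0$ as $k\to\infty$.
\item Suppose that all $\chi^a$ are balanced. Then $J_l(\chi)=0$ whenever each translate lies within one cell. By \eqref{eq:cell}, $\hat\nu_l(\chi)\ge1-h2^{-l}$ for $l>k$. Hence $|\hat\mu(\chi)-\prod_a\hat\mu_k(\chi^a)|\le h2^{-k}$.
\end{itemize}
In both cases, let first the distances and then $k$ tend to infinity. This completes the proof of (N1).

\subsubsection{The Change of Basis at One Level}

Fix $k\ge1$ and use the notation of level $k$. We first show that the map
\[
f\mapsto(f(\alpha^i))_{i=1}^{n_k}
\]
is a bijection from $\cR(d)$ to $\F_p^{n_k}$. This is the familiar information set property of cyclic codes. Multiplication by $\alpha$ is $\F_p$-linear, so $f(x)\mapsto f(\alpha x)$ is a linear operator on the $n_k$-dimensional space $\cR(d)$. By the Cayley--Hamilton theorem, the sequence $f(\alpha^i)$ satisfies a linear recurrence of order $n_k$. If $n_k$ consecutive terms vanish, then $f$ vanishes outside $0$. The indicator of $0$ has degree $m(p-1)$, which exceeds $d$ because $n_k<p^m$. So $f=0$, as required.

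The same holds for the points $-\alpha^i=\alpha^{N+i}$. There is therefore an invertible matrix $U^{(k)}$ with
\[
U^{(k)}\,(f(\alpha^i))_{i=1}^{n_k}=(f(-\alpha^i))_{i=1}^{n_k}\qquad\text{for all }f\in\cR(d).
\]

\begin{lemma}\label{lem:align}
Let $(\ba,\bb)$ be the restriction to $[1:n_k]$ of a sequence with law $\mu_k$. Then $\dft_{U^{(k)}}(\ba,\bb)\le pn_k/k$ with probability at least $1-2^{-k}-\gamma_k$.
\end{lemma}

\begin{proof}
By \eqref{eq:cell}, with at least the stated probability the interval $[2-w_{k-1}:n_k]$ lies in one cell and $\Theta_k(\xi)$ vanishes on it. Assume that this happens. Let $\rho_0$ be the value of $\rho$ on this cell, and put $g=g_{\rho_0}$.

Let $\varphi$ be the local rule of $F_{k-1}$. That is, with $w=w_{k-1}$, we have $F_{k-1}(\zeta)_i=\varphi(\zeta_i,\zeta_{i-1},\dots,\zeta_{i-w+1})$. Define
\[
\psi(x)=\varphi\big(g(\alpha^{-\rho_0}x),\,g(\alpha^{-\rho_0-1}x),\dots,g(\alpha^{-\rho_0-w+1}x)\big).
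\]
By \eqref{eq:rec} and \eqref{eq:sym},
\[
a_i=\psi(\alpha^i)\qquad\text{and}\qquad b_i=\psi(-\alpha^i),\qquad i\in[1:n_k].
\]

Fix $r\in\F_p$. The function $\mathbf{1}\{\varphi=r\}$ has $w\dim\cD_{k-1}$ variables in $\F_p$, so it is a polynomial of degree at most $(p-1)w\dim\cD_{k-1}$. It follows that $\psi_r=\mathbf{1}\{\psi=r\}$ lies in $\cR(\Delta)$. Multiplication by $\psi_r$ thus maps $\cR(d)$ into $\cR(d+\Delta)$. By \eqref{eq:dims}, the $f\in\cR(d)$ with $\psi_rf\in\cR(d)$ form a subspace of codimension at most $n_k/k$. For such $f$,
\[
U^{(k)}\Pi_r(\ba)\,(f(\alpha^i))_i=\big((\psi_rf)(-\alpha^i)\big)_i=\Pi_r(\bb)\,U^{(k)}(f(\alpha^i))_i .
\]
Hence $U^{(k)}\Pi_r(\ba)-\Pi_r(\bb)U^{(k)}$ has rank at most $n_k/k$. Summing over $r$ proves the lemma.
\end{proof}

\subsubsection{Property (N3)}

For $n<L_1$ choose $U_n$ and $\beta_n$ arbitrarily. For $n\ge L_1$, define $k$ by $L_k\le n<L_{k+1}$. Let $U_n$ be block diagonal, with $\lfloor n/n_k\rfloor$ copies of $U^{(k)}$ followed by an identity block of size less than $n_k$. Put
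\[
\beta_n=\sqrt{p\,(2/k+2^{-k}+\gamma_k)} ,
\]
which tends to zero as $n\to\infty$.

Fix $K>k+1$. Apply \eqref{eq:conv} with $k+1$ in place of $k$, and then \eqref{eq:rec}. They show that the marginal of $\mu_K$ on $[1:n]$ is the law of the restriction to $[1:n]$ of a sum
\[
(\ba,\bb)+\Theta^{(k+1)}+\dots+\Theta^{(K)},
\]
where $(\ba,\bb)=\Sigma_k(\Phi_{k+1}(\xi))$ and each $\Theta^{(l)}$ has law $\nu_l$. We will not need the summands to be independent.

By Lemma~\ref{lem:indep}, each block of $(\ba,\bb)$ of length $n_k$ has the law considered in Lemma~\ref{lem:align}. The defect is additive over the diagonal blocks of $U_n$, and on any block it is at most $p$ times the length of the block. Since $n_k\le n/k$, we obtain
\[
\E\,\dft_{U_n}(\ba,\bb)\le pn\Big(\frac1k+2^{-k}+\gamma_k\Big)+pn_k\le\beta_n^2\,n .
\]
By Markov's inequality, $\dft_{U_n}(\ba,\bb)\le\beta_nn$ except with probability $\beta_n$.

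For $l>k$ we have $n\le L_l$. So by \eqref{eq:cell}, all the $\Theta^{(l)}$ are constant on $[1:n]$ except with probability $\sum_{l>k}2^{-l}=2^{-k}$. When they are, the sum has the form $(A^n,B^n)=(\ba+c_1,\bb+c_2)$. Taking $c=c_1-c_2$ gives
\[
\dft_{U_n}(A^n,B^n+c)=\dft_{U_n}(\ba+c_1,\bb+c_1)=\dft_{U_n}(\ba,\bb).
\]
Thus the event in (N3) has $\mu_K$-probability at least $1-\beta_n-2^{-k}$ for every $K>k+1$. It depends only on $n$ coordinates, so the same bound holds under $\mu$. This proves (N3), and with it the proposition. \hfill$\square$

\end{document}
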